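# Degenerate simple resonances without resummation

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Gallavotti, Gentile and Giuliani proved that, at a simple resonance of a nearly integrable analytic Hamiltonian, a degenerate critical point of the averaged perturbation gives rise, under a second order condition, to hyperbolic and elliptic tori displaced by a fractional power of the perturbation parameter. Their proof resums a tree expansion. We give a short self-contained proof. One Newton iteration, which does not see the degeneracy and is the same for both types of tori, reduces the problem to finitely many equations. These are solved by a rescaling and the ordinary implicit function theorem. Convexity of the unperturbed Hamiltonian is not needed.*

## 1. Introduction

A perturbation generally destroys a resonant torus of an integrable system and leaves a few invariant tori of lower dimension. These lie near the critical points of the perturbation averaged over the fast angles. For non-degenerate critical points see [T] and [GG].

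Degenerate critical points are harder. At a simple resonance of a convex system, Cheng [Ch] showed that at least one torus always survives. For non-convex analogues see [PK], [CFG] and [Tr], and for forced oscillators see [SY]. Recently Tong, Qin and Li [TQL] obtained lower bounds on the number of surviving tori for arbitrary analytic perturbations and almost every frequency.

The theorem of Gallavotti, Gentile and Giuliani [GGG] gives different information. For every Diophantine frequency, it locates tori near a given degenerate critical point and determines whether they are hyperbolic or elliptic. Its proof uses a tree expansion, two regimes of multiscale resummation, cancellations between diagrams and spectral estimates, and it takes the convergence argument from [GG]. We know of no other complete proof of that statement. The proof below uses Cauchy estimates, Neumann series and the finite-dimensional implicit function theorem.

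Let $d=N-1\ge1$. In coordinates adapted to the resonance, the actions are $I=(A,B)\in\mathbb R^d\times\mathbb R$, the angles are $\varphi=(\alpha,\beta)\in\mathbb T^d\times\mathbb T$, and
$$H=\omega\cdot A+H_0(I)+\varepsilon f(I,\alpha,\beta),\qquad |\omega\cdot\nu|\ge C_0|\nu|^{-\tau_0}\quad(0\ne\nu\in\mathbb Z^d).\tag{1.1}$$
Here $|\nu|=\sum|\nu_i|$, the functions $H_0$ and $f$ are real analytic near $I=0$, and $H_0=O(|I|^2)$. The equations of motion are $\dot I=-\partial_\varphi H$, $\dot\varphi=\partial_IH$. We write $\langle\cdot\rangle$ for the average over $\mathbb T^d$ and put
$$f_0=\langle f\rangle,\qquad Q=\partial_I^2H_0(0),\qquad q=\partial_B^2H_0(0).$$

An *invariant torus with rotation vector $\omega$* is a real analytic embedding $X$ of $\mathbb T^d$ such that $t\mapsto X(\psi+\omega t)$ is a solution for every $\psi$. To describe the motion near it we use a local coordinate $b$ in place of $\beta$. The monomial $e^{i\nu\cdot\alpha}A^jB^kb^l$ is given the *weight* $2|j|+k+l$. A series is called *low* if all its monomials have weight $\le2$, and *high* if they all have weight $\ge3$.

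**Definition 1** (Hyperbolic and elliptic tori). *Suppose that, in real analytic canonical coordinates $(A,B,\alpha,b)$, a torus is given by $A=0$, $B=b=0$, and the Hamiltonian is, up to a constant,*
$$\mathcal N+W,\qquad \mathcal N=\omega\cdot A+\tfrac12qB^2+\tfrac12mb^2,\qquad W\text{ high},\tag{1.2}$$
*with $m\in\mathbb R$. The torus is called hyperbolic if $qm<0$ and elliptic if $qm>0$.*

Such a torus is invariant with rotation vector $\omega$. The linearized equations along it are block triangular, and their only non-zero diagonal block is $\dot B=-mb$, $\dot b=qB$. The normal exponents $\pm\sqrt{-qm}$ are therefore real in the first case and imaginary in the second, as required in [GGG].

Let $\beta_0$ be a critical point of $f_0(0,\cdot)$, and let $X^{(0)}(\psi)=(0,\psi,\beta_0)$. The first order correction $X'=(I',\varphi')$ to this unperturbed torus is the unique analytic solution of
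$$\omega\cdot\partial_\psi I'=-\partial_\varphi f(X^{(0)}),\qquad \omega\cdot\partial_\psi\varphi'=QI'+\partial_If(X^{(0)}),\qquad\langle\varphi'\rangle=0,\tag{1.3}$$
where $Q$ is assumed invertible. The mean of $I'$ is $\bar I=-Q^{-1}\partial_If_0(0,\beta_0)$. Define the constant $a$ by
$$\langle\partial_\beta f(X^{(0)}+\varepsilon X')\rangle=a\varepsilon+O(\varepsilon^2).\tag{1.4}$$

**Assumptions.**

(a) $a\ne0$.

(b) $Q$ is invertible and $q>0$.

(c) For some integer $k_0\ge1$ and some $c\neq0$,
$$\phi(\xi):=\partial_\beta f_0(0,\beta_0+\xi)=c\,\xi^{k_0}+O(\xi^{k_0+1}).$$

Following [GGG], a *sparse Cantor set dense at $0$* is a closed nowhere dense subset of $[0,\varepsilon_0]$ or of $[-\varepsilon_0,0]$ which has Lebesgue density one at $0$ relative to that interval.

**Theorem 1.** *Assume (a), (b) and (c). There are $\varepsilon_0>0$ and a sparse Cantor set $\mathcal E$ dense at $0$ such that, for $0<|\varepsilon|<\varepsilon_0$, the system (1.1) has the following invariant tori of dimension $N-1$ with rotation vector $\omega$.*

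*(i) Let $k_0$ be odd. For every $\varepsilon$ with $c\varepsilon<0$ there is a hyperbolic torus. The set $\mathcal E$ lies on the side $c\varepsilon\ge0$, and for $\varepsilon\in\mathcal E$ there is an elliptic torus.*

*(ii) Let $k_0$ be even. For every $\varepsilon$ with $ac\varepsilon<0$ there is a hyperbolic torus. The set $\mathcal E$ lies on the same side, and for $\varepsilon\in\mathcal E$ there is also an elliptic torus.*

*Write $\varepsilon=\sigma\eta^{k_0}$ with $\sigma=\pm1$ and $\eta>0$. Each of these families of tori corresponds to a real root $\beta_1$ of $c\beta_1^{k_0}+\sigma a=0$, and satisfies*
$$X(\psi)=(0,\psi,\beta_0+\eta\beta_1)+O(\eta^2+|\varepsilon|),\qquad m=k_0c\beta_1^{k_0-1}\varepsilon\eta^{k_0-1}\bigl(1+O(\eta)\bigr).\tag{1.5}$$

*Remarks.* (1) This contains Theorem 1 of [GGG], where $Q$ is positive definite. The case $q<0$ reduces to ours on replacing $H$ by $-H$, so $\det Q\ne0$ and $q\ne0$ suffice, as was expected in Remark (3) following that theorem. Assumption (a) is not used when $k_0=1$.

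(2) The constant $a$ is that of Assumption (a) and equation (2.7) of [GGG]. Their expanded formula (1.8) must be read with the term $\partial_I\partial_\beta f_0(0,\beta_0)\cdot\bar I$ added; this term vanishes if $f$ does not depend on $I$. In (i) they write $\mathcal E\subset[-\varepsilon_0,0]$, which corresponds to $c<0$.

(3) The idea is to prescribe the number $m$ in (1.2), and to relate it to $\varepsilon$ only at the end. The small divisors are then explicit and never move. Moreover, one never divides by $m$, so the construction is uniform across $m=0$. No preliminary averaging is needed, and $a$, $c$ and $k_0$ play no role in the convergence proof.

(4) The tools are not new. Counterterms are due to Moser [M]; see [F] for Herman's method of extending them to all parameter values and then eliminating them. The closest earlier work is that of Plotnikov and Kuznetsov [PK]. They use the same counterterms $b$ and $b^2$, with the position and the normal exponent as parameters. They work in the range $m\le0$, by Nash–Moser theory, and conclude by a variational argument. Means and spectral parameters are also solved for jointly, after a Puiseux substitution, in [TQL].

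Our iteration is Kolmogorov's in Lie series form [BGGS], with the weights customary for lower-dimensional tori [P] and with counterterms adjusted as in [BMP]. Obtaining regularity in a parameter by working over a Banach algebra is an idea used in [CMS]. For smooth cut-offs of divisors see [EFK]. The contribution here is to combine these tools across $m=0$ and to deduce Theorem 1 from them.

Section 2 introduces the parameters and the norms. Sections 3 and 4 construct the counterterm, and Section 5 eliminates it. Two elementary estimates are proved in the Appendices.

## 2. The modified Hamiltonian

Introduce parameters $w=(\varepsilon,u,\xi)\in\mathbb R\times\mathbb R^N\times\mathbb R$ and $m\in[-1,1]$. We translate the coordinates and add a quadratic potential:
$$H^*(I,\alpha,b)=H\bigl(I+\varepsilon(\bar I+u),\,\alpha,\,\beta_0+\xi+b\bigr)+\tfrac12mb^2=\mathcal N+W_*+\varepsilon P.\tag{2.1}$$
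Here $W_*=H_0-\frac12qB^2$ is high. The function $P$ is analytic and independent of $m$, and at $\varepsilon=0$ it equals
$$P_0=(\bar I+u)\cdot\bigl((\omega,0)+\partial_IH_0(I)\bigr)+f(I,\alpha,\beta_0+\xi+b).\tag{2.2}$$

A *counterterm* is a function
$$Z=h+v\cdot I+\mu b+\tfrac12\kappa b^2\tag{2.3}$$
whose coefficients depend only on $(w,m)$. We shall find $Z$ such that $H^*-Z$ can be put in the form (1.2). Wherever
$$v=0,\qquad\mu=0,\qquad\kappa=m,\tag{2.4}$$
the function $H^*-Z$ is the original Hamiltonian in translated coordinates, up to a constant.

**The values of $m$.** Put $\gamma_\nu=\frac12C_0^2|\nu|^{-4\tau_0-d-1}$ and
$$K=\bigl\{m\in[-1,1]:\ |(\omega\cdot\nu)^2-jqm|\ge\gamma_\nu\ \text{ for all }\nu\ne0\text{ and }j\in\{1,4\}\bigr\}.\tag{2.5}$$
This set is compact. It contains $[-1,0]$, because $\gamma_\nu\le\frac12(\omega\cdot\nu)^2$.

Let $\mathcal C$ consist of the restrictions to $K$ of complex $C^1$ functions on $[-1,1]$. The norm $|g|_{\mathcal C}$ is the infimum of $\sup|\tilde g|+\sup|\tilde g'|$ over all extensions $\tilde g$ of $g$. As the quotient of $C^1[-1,1]$ by a closed ideal, $\mathcal C$ is a Banach algebra.

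Fix $\chi\in C^\infty(\mathbb R)$ with $\chi(y)=1/y$ for $|y|\ge1$. On $K$, the reciprocal of $\Delta=(\omega\cdot\nu)^2-jqm$ equals $\gamma_\nu^{-1}\chi(\Delta/\gamma_\nu)$. Hence
$$\bigl|\bigl((\omega\cdot\nu)^2-jqm\bigr)^{-1}\bigr|_{\mathcal C}\le C\gamma_\nu^{-2},\qquad j\in\{1,4\}.\tag{2.6}$$
This is the only place where a derivative in $m$ has to be estimated.

**Norms.** For $\rho>0$ let $\mathcal B$ be the Banach algebra of power series $g=\sum_n g_n(m)w^n$ with norm $|g|=\sum_n|g_n|_{\mathcal C}\,\rho^{|n|}$. Let $\mathcal A_s$ be the Banach algebra of series
$$F=\sum F_{\nu jkl}\,e^{i\nu\cdot\alpha}A^jB^kb^l,\qquad F_{\nu jkl}\in\mathcal B,\qquad\|F\|_s=\sum|F_{\nu jkl}|\,e^{s|\nu|}s^{|j|+k+l}<\infty.$$
For $|w_i|\le\rho$ and $m\in K$, such an $F$ is holomorphic and bounded by $\|F\|_s$ on
$$\mathcal D_s=\{|\operatorname{Im}\alpha_i|,\ |A_i|,\ |B|,\ |b|<s\}.$$
We call $F$ *real* if it is real for real arguments. In these algebras $O(\varepsilon^k)$ means "divisible by $\varepsilon^k$", a property preserved under limits. The projection $\Pi$ onto the low part has norm one, and so has $1-\Pi$.

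By analyticity we can fix $s_0\in(0,1]$ such that $\|W_*\|_{s_0}$ and $\|P\|_{s_0}$ are bounded uniformly for $\rho\le s_0$. Fix $M$ with $M\ge2\|H^*\|_{s_0}+2$ for all such $\rho$. The constants $C$, $C_1$, $p$ and $\Lambda$ in Sections 3 and 4 do not depend on $\rho$, on the radii $s,\delta$, or on the step of the iteration.

The derivative of $F$ along the Hamiltonian flow of $S$ is
$$L_SF=\{F,S\}=\partial_\alpha F\cdot\partial_AS+\partial_bF\,\partial_BS-\partial_AF\cdot\partial_\alpha S-\partial_BF\,\partial_bS.$$
The bracket of monomials of weights $k$ and $l$ has weight $k+l-2$. The following standard estimate is proved in Appendix A1.

**Lemma 1.** *Let $0<2\delta<s$, and suppose that $\zeta:=2Ne\,\delta^{-2}\|S\|_s\le\frac12$. Then*
$$\|(e^{L_S}-1)F\|_{s-2\delta}\le2\zeta\|F\|_s,\qquad\|(e^{L_S}-1-L_S)F\|_{s-2\delta}\le2\zeta^2\|F\|_s.$$
*For fixed values of the parameters, $e^{L_S}F$ is the composition of $F$ with the time-one map of $S$, which sends $\mathcal D_{s-2\delta}$ into $\mathcal D_{s-\delta}$.*

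## 3. The linearized equation

Call $S$ a *generator* if it is low and $\langle S\rangle$ is a $\mathcal B$-linear combination of $b^2$ and $Bb$.

**Lemma 2.** *Let $s_0/2\le s\le s_0$, and let $W$ be high with $\|W\|_s\le M$. There are $\mathcal B$-linear maps which associate with each low $R\in\mathcal A_s$ a generator $\Sigma_WR$ and a counterterm $\Gamma_WR$ such that*
$$R+\Pi\{\mathcal N+W,\Sigma_WR\}=\Gamma_WR.\tag{3.1}$$
*One has $\Gamma_WZ=Z$ for every counterterm $Z$, and, for $0<\delta\le s_0/4$,*
$$\|\Sigma_WR\|_{s-\delta}\le C_1\delta^{-p}\|R\|_s,\qquad\|\Gamma_WR\|_{s_0}\le C_1\|R\|_s.\tag{3.2}$$
*If $W$ and $R$ are real, so are $\Sigma_WR$ and $\Gamma_WR$.*

*Proof.* First let $W=0$. We have
$$\{\mathcal N,S\}=-(\omega\cdot\partial_\alpha+D)S,\qquad D=qB\,\partial_b-mb\,\partial_B,$$
so (3.1) can be solved one Fourier mode at a time.

For $\nu\ne0$ put $x=\omega\cdot\nu$. The equation is $(ix+D)S_\nu=R_\nu$. The operator $D$ annihilates $1$ and the $A_i$. In the bases $(B,b)$ and $(B^2,Bb,b^2)$, the matrices of $ix+D$ are
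$$\begin{pmatrix}ix&q\\-m&ix\end{pmatrix},\qquad\begin{pmatrix}ix&q&0\\-2m&ix&2q\\0&-m&ix\end{pmatrix},$$
with determinants $qm-x^2$ and $ix(4qm-x^2)$. By Cramer's rule, (1.1) and (2.6), the entries of $(ix+D)^{-1}$ have norm at most $C|\nu|^{p_0}$ in $\mathcal C$, for some fixed $p_0$.

For $\nu=0$ write $\langle R\rangle=Z+x_1Bb+x_2B^2$, where $Z$ is a counterterm. Since $D(b^2)=2qBb$ and $D(Bb)=qB^2-mb^2$, a solution is
$$\langle S\rangle=\frac1q\Bigl(\tfrac12x_1b^2+x_2Bb\Bigr),\qquad\Gamma_0R=Z+\frac mq\,x_2b^2.\tag{3.3}$$
There is no division by $m$.

The resulting map $\Sigma_0:R\mapsto S$ preserves weights and annihilates counterterms. Since $|\nu|^{p_0}e^{-\delta|\nu|}\le C\delta^{-p_0}$, it satisfies $\|\Sigma_0R\|_{s'-\delta}\le C\delta^{-p_0}\|R\|_{s'}$ whenever $s_0/4\le s'-\delta<s'\le s_0$.

For general $W$ put $UR=\Pi\{W,\Sigma_0R\}$. This operator raises weights by at least one, so $U^3=0$. Therefore $\tilde R=R+UR+U^2R$ satisfies
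$$\tilde R=R+\Pi\{W,\Sigma_0\tilde R\}.$$
It follows that $\Sigma_WR=\Sigma_0\tilde R$ and $\Gamma_WR=\Gamma_0\tilde R$ solve (3.1). If $R$ is a counterterm, then $\tilde R=R$ and $\Gamma_WR=R$.

These formulae involve at most three applications of $\Sigma_0$ and two brackets. Dividing the loss $\delta$ among them and using the Cauchy estimate (A1.1) gives the first bound in (3.2). For the second take $\delta=s_0/4$, and note that $\|Z\|_{s_0}\le16\|Z\|_{s_0/4}$ for counterterms. All the operations preserve reality. ∎

## 4. Construction of the counterterm

**Lemma 3.** *If $\rho$ is small enough, there are a real counterterm $Z$ with coefficients in $\mathcal B$ and a bounded $\mathcal B$-linear map $T:\mathcal A_{s_0}\to\mathcal A_{s_0/2}$ with the following properties.*

*(i) $T(H^*-Z)-\mathcal N$ is high.*

*(ii) $Z=\varepsilon Z'+O(\varepsilon^2)$ and $TF=F+\varepsilon\{F,S'\}+O(\varepsilon^2)$, where the counterterm $Z'$ and the generator $S'$ are real and independent of $\varepsilon$.*

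*(iii) For real $w$ with $|w_i|<\rho$ and for $m\in K$, one has $TF=F\circ\Phi$, where $\Phi$ is a real analytic canonical diffeomorphism of $\mathcal D_{s_0/4}$ onto its image.*

*Proof.* Let $s_n=\frac12s_0(1+2^{-n})$ and $\delta_n=\frac13(s_n-s_{n+1})$. Starting from $T_0=1$ and $Z_0=0$, we construct $\mathcal B$-linear maps $T_n:\mathcal A_{s_0}\to\mathcal A_{s_n}$ and counterterms $Z_n$. Write
$$T_n(H^*-Z_n)=\mathcal N+W_n+R_n,\qquad W_n\text{ high},\quad R_n\text{ low},\quad r_n=\|R_n\|_{s_n}.$$
Thus $R_0=\varepsilon\Pi P$ and $r_0\le C\rho$.

*The step.* Suppose that
$$\|T_n-1\|+\|Z_n\|_{s_0}\le\theta:=\min\{1,1/(2C_1)\}.\tag{4.1}$$
Then $\|T_n\|\le2$ and $\|W_n\|_{s_n}\le M$, so Lemma 2 provides $\Sigma=\Sigma_{W_n}$ and $\Gamma=\Gamma_{W_n}$. On the Banach space of counterterms, the map
$$Y\mapsto\Gamma\Pi T_nY=Y+\Gamma\Pi(T_n-1)Y$$
differs from the identity by at most $\frac12$ in norm, and is therefore invertible. Define $Y_n$ and $S_n$ by
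$$\Gamma\Pi T_nY_n=\Gamma R_n,\qquad S_n=\Sigma(R_n-\Pi T_nY_n).$$
By (3.1),
$$R_n-\Pi T_nY_n+\Pi\{\mathcal N+W_n,S_n\}=0.\tag{4.2}$$
By (3.2),
$$\|Y_n\|_{s_0}\le Cr_n,\qquad\zeta_n:=2Ne\,\delta_n^{-2}\|S_n\|_{s_n-\delta_n}\le C\delta_n^{-p-2}r_n.$$

Suppose also that $\zeta_n\le\frac12$. With $L=L_{S_n}$, set
$$T_{n+1}=e^LT_n,\qquad Z_{n+1}=Z_n+Y_n.$$
Then $T_{n+1}(H^*-Z_{n+1})=e^L(\mathcal N+W_n+R_n-T_nY_n)$, and (4.2) gives
$$R_{n+1}=\Pi\Bigl[(e^L-1-L)(\mathcal N+W_n)+(e^L-1)(R_n-T_nY_n)\Bigr].\tag{4.3}$$
By Lemma 1, $\|T_{n+1}-T_n\|\le4\zeta_n$ and $r_{n+1}\le C(\zeta_n^2+\zeta_nr_n)$.

*Convergence.* Since $\delta_n=2^{-n}s_0/12$, the bounds above give, for a constant $\Lambda\ge1$,
$$4\zeta_n+\|Y_n\|_{s_0}\le\Lambda^{n+1}r_n,\qquad r_{n+1}\le\Lambda^{n+1}r_n^2.$$
The first inequality needs only (4.1). Put $E=\Lambda^2r_0\le C\rho$, and take $\rho$ so small that $2E\le\theta$. By induction on $n$,
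$$\Lambda^{n+2}r_n\le E^{2^n},\qquad\|T_n-1\|+\|Z_n\|_{s_0}\le\sum_{k<n}E^{2^k}\le2E,\qquad\zeta_n\le\tfrac12.$$
Thus every step can be performed, $T_n$ and $Z_n$ converge, and $r_n\to0$. This proves (i). Reality is preserved at each step.

*Proof of (ii).* If $R_n=O(\varepsilon^k)$, then $Y_n$ and $S_n$ are $O(\varepsilon^k)$ by $\mathcal B$-linearity, and $R_{n+1}=O(\varepsilon^{2k})$ by (4.3). As $R_0=O(\varepsilon)$, only the step $n=0$ contributes to first order. We take for $Z'$ and $S'$ the coefficients of $\varepsilon$ in $Y_0$ and $S_0$.

*Proof of (iii).* By Lemma 1, $T_nF=F\circ\Phi_n$, where $\Phi_n:\mathcal D_{s_n}\to\mathcal D_{s_0}$ is a composition of real canonical maps. Take for $F$ the functions $A_j$, $B$, $b$ and $e^{i\alpha_j}$. This shows that $\Phi_n$ converges uniformly on $\mathcal D_{s_0/2}$ to a map $\Phi$ with $|\Phi-\mathrm{id}|\le C\rho$. The limit is real analytic and canonical, and $TF=F\circ\Phi$. By Cauchy's estimate, for small $\rho$ the map $\Phi-\mathrm{id}$ has Lipschitz constant less than one on $\mathcal D_{s_0/4}$, so $\Phi$ is injective there. ∎

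From now on $\rho$ is fixed. For the parameter values in (iii), the Hamiltonian $(H^*-Z)\circ\Phi$ has the form (1.2). In the original coordinates, the corresponding invariant torus is
$$X(\psi)=\bigl(\varepsilon(\bar I+u),\,0,\,\beta_0+\xi\bigr)+\Phi(0,\psi,0).\tag{4.4}$$
Applying (ii) to the coordinate functions gives, uniformly on $\mathcal D_{s_0/4}$ and in the parameters,
$$\Phi=\mathrm{id}+\varepsilon\bigl(-\partial_{(\alpha,b)}S',\ \partial_IS'\bigr)+O(\varepsilon^2).\tag{4.5}$$

## 5. Elimination of the counterterm

To solve (2.4) we need only the leading terms of $Z$.

**Lemma 4.** *There are real $g_1,g_2\in\mathcal B^N$ and $g_3,g_4,g_5\in\mathcal B$ such that*
$$\begin{aligned}v&=\varepsilon\,\bigl(Qu+\xi g_1+\varepsilon g_2\bigr),\\ \mu&=\varepsilon\,\bigl(\phi(\xi)+\varepsilon g_3\bigr),\\ \kappa&=\varepsilon\,\bigl(\phi'(\xi)+mg_4+\varepsilon g_5\bigr).\end{aligned}\tag{5.1}$$
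*Moreover, $g_3=a$ at $w=0$, $m=0$.*

*Proof.* The terms of first order in $\varepsilon$ in Lemma 3(i) give
$$Z'=\Pi\bigl(P_0+\{\mathcal N+W_*,S'\}\bigr).$$
Average over $\alpha$. The function $\mathcal N+W_*$ does not depend on $\alpha$, and $\{W_*,\langle S'\rangle\}$ is high because $\langle S'\rangle$ has weight two. Hence
$$Z'=\Pi\langle P_0\rangle-D\langle S'\rangle.$$
The last term is a combination of $Bb$ and $qB^2-mb^2$. So $Z'$ and $\langle P_0\rangle$ have the same coefficients of $I$ and $b$, and their coefficients of $b^2$ differ by a multiple of $m$. By (2.2), the coefficients of $I$, $b$ and $\frac12b^2$ in $\langle P_0\rangle$ are
$$Q(\bar I+u)+\partial_If_0(0,\beta_0+\xi),\qquad\phi(\xi),\qquad\phi'(\xi).$$
Since $Q\bar I=-\partial_If_0(0,\beta_0)$, this proves (5.1).

Now set $u=0$, $\xi=0$ and $m=0$, recalling that $0\in K$. The torus (4.4) is invariant for
$$H-v\cdot I-\mu b-\tfrac12\kappa b^2,\qquad b=\beta-\beta_0,$$
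and (5.1) gives $v,\mu=O(\varepsilon^2)$ and $\kappa=O(\varepsilon)$.

By (4.5), $X=X^{(0)}+\varepsilon\tilde X+O(\varepsilon^2)$. The angle components of $\tilde X$ are $\partial_IS'(0,\psi,0)$, and they have zero mean because $S'$ is a generator. On the torus we therefore have $b=O(\varepsilon)$ and $\langle b\rangle=O(\varepsilon^2)$. In particular, the counterterm changes the vector field along the torus only by $O(\varepsilon^2)$. Hence $\tilde X$ solves (1.3), that is, $\tilde X=X'$.

Finally, $\dot B$ has zero mean on the torus. Together with (1.4), this gives
$$\mu=\varepsilon\langle\partial_\beta f(X)\rangle-\kappa\langle b\rangle=a\varepsilon^2+O(\varepsilon^3).$$
As $\phi(0)=0$, the last assertion follows. ∎

The set $\mathcal E$ will come from the next lemma, which is proved in Appendix A2.

**Lemma 5.** *Let $\lambda$ be a real $C^1$ function near $0$ with $\lambda(0)>0$. For small $\varepsilon_0$, the set*
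$$\{\eta^{k_0}\in[0,\varepsilon_0]:\ \eta\ge0,\ \ \eta^{2k_0-1}\lambda(\eta)\in K\}$$
*contains a sparse Cantor set dense at $0$.*

*Proof of Theorem 1.* Extend each Taylor coefficient of $g_1,\dots,g_5$ from $K$ to a real $C^1$ function on $[-1,1]$, at most doubling its norm. The $g_i$ become $C^1$ functions of $(\varepsilon,u,\xi,m)$ on a full neighbourhood of the origin. We solve (2.4) using these extensions in (5.1), and check afterwards whether $m\in K$.

Fix $\sigma=\pm1$ and a real root $\beta_1$ of $c\beta_1^{k_0}+\sigma a=0$. Put $\ell_0=k_0c\beta_1^{k_0-1}$. This number is non-zero by (a), and it equals $c$ if $k_0=1$. Substitute
$$\varepsilon=\sigma\eta^{k_0},\qquad\xi=\eta y,\qquad m=\sigma\eta^{2k_0-1}\ell.$$
For $\eta\ne0$, the equations (2.4) become
$$\begin{aligned}Qu+\eta y\,g_1+\sigma\eta^{k_0}g_2&=0,\\ \eta^{-k_0}\phi(\eta y)+\sigma g_3&=0,\\ \eta^{1-k_0}\phi'(\eta y)+\sigma\eta^{k_0}\ell\,g_4+\sigma\eta\,g_5-\ell&=0.\end{aligned}\tag{5.2}$$
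By (c), the left sides extend to $C^1$ functions of $(\eta,u,y,\ell)$ near $(0,0,\beta_1,\ell_0)$. At $\eta=0$ the system reads
$$Qu=0,\qquad cy^{k_0}+\sigma g_3(0,u,0,0)=0,\qquad k_0cy^{k_0-1}-\ell=0.$$
By Lemma 4, $(u,y,\ell)=(0,\beta_1,\ell_0)$ is a solution. The Jacobian there is block triangular, with invertible diagonal blocks $Q$, $\ell_0$ and $-1$. The implicit function theorem gives a $C^1$ solution $(u(\eta),y(\eta),\ell(\eta))$ of (5.2) for small $|\eta|$.

Let $\eta>0$ be small, and suppose that
$$m(\eta)=\sigma\eta^{2k_0-1}\ell(\eta)\in K.$$
Then the extensions agree with the true coefficients, so (2.4) holds. Thus (4.4) is an invariant torus of $H$ itself, with the normal form (1.2), and (1.5) follows from (4.4) and (4.5). There are two cases.

- If $\sigma\ell_0<0$, then $m(\eta)\in[-1,0)\subset K$ for every small $\eta>0$, and the torus is hyperbolic.
- If $\sigma\ell_0>0$, apply Lemma 5 with $\lambda=\sigma\ell$. It gives $m(\eta)\in K$ for $\varepsilon$ in a sparse Cantor set dense at $0$, on the side of sign $\sigma$. Here $m(\eta)>0$, so the torus is elliptic.

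If $k_0$ is odd, there is one real root $\beta_1$ for each $\sigma$, and $\sigma\ell_0$ has the sign of $c\varepsilon$. This gives (i). If $k_0$ is even and $\sigma ac<0$, there are two opposite real roots, and they give opposite signs of $\sigma\ell_0$. This gives (ii). ∎

## 6. Conclusions

(1) For any fixed $r\ge1$, one may replace $C^1$ by $C^r$ in the definition of $\mathcal C$, with the norm $\sum_{k\le r}\sup|\tilde g^{(k)}|/k!$. Only the exponent in (2.6) and the constants change. The tori are then restrictions of a $C^r$ family in $\eta$, with $\varepsilon_0$ depending on $r$. They therefore have an expansion to order $r$ in powers of $|\varepsilon|^{1/k_0}$.

(2) The method of [GGG] also represents the tori by a convergent resummed tree series, and gives information on complex values of $\varepsilon$. These features are not part of their Theorem 1, and we have not considered them.

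(3) Lemmas 1 to 4 do not use assumption (a). When $a=0$, solutions of (2.4) with $m\in K$ still give invariant tori. For $k_0\ge2$, finding them requires further terms of $g_3$, and they need not exist; see Appendix A2 of [GGG].

## Appendix A1. Proof of Lemma 1

The inequalities $ne^{-n\delta}\le\delta^{-1}$ and $n(s-\delta)^{n-1}\le\delta^{-1}s^n$ give, for each coordinate derivative $\partial$,
$$\|\partial F\|_{s-\delta}\le\delta^{-1}\|F\|_s.\tag{A1.1}$$
Thus the $2N$ coefficients of the vector field $L_S$ have norm at most $\delta^{-1}\|S\|_s$ in $\mathcal A_{s-\delta}$. Apply $L_S$ to $F$ a total of $k$ times, losing $\delta/k$ each time. Since $k^k\le e^kk!$,
$$\|L_S^kF\|_{s-2\delta}\le\bigl(2Nk\,\delta^{-2}\|S\|_s\bigr)^k\|F\|_s\le k!\,\zeta^k\|F\|_s.$$
Dividing by $k!$ and summing over $k\ge1$ or $k\ge2$ gives the two bounds.

The components of the vector field are smaller than $\delta/2$ on $\mathcal D_{s-\delta}$. Its flow therefore sends $\mathcal D_{s-2\delta}$ into $\mathcal D_{s-\delta}$ for complex times $|t|<2$. Taylor's formula in $t$ gives the last assertion. ∎

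## Appendix A2. Proof of Lemma 5

We first show that
$$\operatorname{meas}([0,\delta]\setminus K)\le C\delta^2\qquad(0<\delta\le1).\tag{A2.1}$$
Suppose that some $m\in[0,\delta]$ violates the condition labelled $(\nu,j)$ in (2.5). Then
$$\tfrac12(\omega\cdot\nu)^2\le(\omega\cdot\nu)^2-\gamma_\nu<4q\delta,$$
so $|\nu|^{-2\tau_0}\le C\delta$. That condition therefore removes an interval of length at most $2\gamma_\nu/q\le C\delta^2|\nu|^{-d-1}$. Summing over $\nu$ and $j$ gives (A2.1).

In terms of $x=\eta^{k_0}$, the function in the lemma is $m(x)=x^{2-1/k_0}\lambda(x^{1/k_0})$. If $\varepsilon_0\le1$ is small enough, then on $(0,\varepsilon_0]$ we have
$$0<m(x)\le Cx^{2-1/k_0}\le1,\qquad m'(x)\ge C^{-1}x^{1-1/k_0}.$$
By (A2.1), for $\delta\le\varepsilon_0$ the set of $x\in[\delta/2,\delta]$ with $m(x)\notin K$ has measure at most
$$C\delta^{4-2/k_0}\,\delta^{-1+1/k_0}=C\delta^{3-1/k_0}\le C\delta^2.$$
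Summing over dyadic intervals shows that the compact set $\{x\in[0,\varepsilon_0]:m(x)\in K\}$ misses at most measure $C\delta^2$ of $[0,\delta]$.

It remains to make this set nowhere dense. Enumerate the rationals in $(0,\varepsilon_0)$ as $x_1,x_2,\dots$, and remove the open intervals with centres $x_n$ and radii $2^{-n}x_n^2$. Those which meet $[0,\delta]$ have $x_n\le2\delta$, so their total length is at most $8\delta^2$. The remaining set is closed and nowhere dense, and has density one at $0$. ∎
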